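\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{maintheorem}[prop]{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\newtheorem{construction}[prop]{Construction}
\newtheorem{recoll}[prop]{Recollection}
\newtheorem{notation}[prop]{Notation}
\newtheorem{pb}[prop]{Problem}
\newtheorem{inputdata}[prop]{Input}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Hom}{Hom}
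\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Bl}{Bl}

\title{$\cD$-affine Fano threefolds in characteristic $p>5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Complex flag varieties are $\cD$-affine by the theorem of Beilinson--Bernstein, and a well-known question asks whether any other smooth projective variety is. In positive characteristic, the answer has been known for toric varieties and, for $p>7$, for surfaces.

We settle this question for Fano threefolds in every characteristic $p>5$: a smooth Fano threefold is $\cD$-affine if and only if it is a flag variety. The decisive cases are the quintic del Pezzo threefold and the Mukai--Umemura threefold. On each of them we construct a $\cD$-module with nonzero first cohomology.

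We also show, in every dimension and every positive characteristic, that the $\ell$-adic cohomology of a smooth projective $\cD$-affine variety is spanned by algebraic classes.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth variety over an algebraically closed field $k$, and let $\cD_X$ be Grothendieck's sheaf of differential operators. One calls $X$ \textit{$\cD$-affine} if every quasi-coherent $\cD_X$-module is generated by its global sections and has no higher cohomology. Beilinson--Bernstein \cite{BB} proved that complex flag varieties have this property. The converse, that every smooth projective $\cD$-affine variety is a flag variety, is known as the \textit{$\cD$-affine conjecture}.

Over $\mathbb{C}$, the conjecture has recently been reduced to the Campana--Peternell conjecture: a smooth projective $\cD$-affine variety is Fano with nef tangent bundle \cite{DFano,CPD}. This settles complex threefolds by \cite{CP}, and a proof of the Campana--Peternell conjecture in all dimensions is proposed in \cite{Convex}.

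Much less is known in characteristic $p>0$, where vector fields no longer generate $\cD_X$. Projective spaces and the flag varieties of types $A_2$ and $B_2$ remain $\cD$-affine \cite{Haa,AK}. On the other hand, $\Gr(2,5)$ does not \cite{KL}, and for $p\geq3$ neither do the quadrics of even dimension $\geq4$ \cite{Rac}. In the direction of the conjecture, Thomsen \cite{Tho} treated toric varieties, and Langer \cite{Lan} treated surfaces for $p>7$. The present work settles the case of Fano threefolds.

\begin{maintheorem}\label{main}
Let $k$ be an algebraically closed field of characteristic $p>5$. A smooth Fano threefold over $k$ is $\cD$-affine if and only if it is a flag variety, that is, one of
\[
\bP^3,\qquad Q^3,\qquad \bP^1\times\bP^2,\qquad \bP^1\times\bP^1\times\bP^1,\qquad \SL_3/B.
\]
\end{maintheorem}

\paragraph{The Frobenius tower.} In characteristic $p$, the sheaf $\cD_X$ is the union of the endomorphism algebras of the bundles $F^e_*\cO_X$ along the tower of Frobenius twists
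\[
X\to X^{(1)}\to X^{(2)}\to\cdots.
\]
Mallory \cite{Mal} found higher self-extensions of $F^e_*\cO_X$ on many Fano threefolds. This does not by itself decide $\cD$-affinity, because a cohomology class at one level may die at a later one. Our obstructions are attached to the whole tower. The first one holds in all dimensions.

\begin{theorem}\label{intro: diagonal}
Let $X$ be a smooth projective $\cD$-affine variety in characteristic $p>0$, and let $\ell\neq p$ be a prime. Then $H^*(X,\mathbb{Q}_\ell)$ is spanned by Chern characters of vector bundles. In particular, the odd Betti numbers of $X$ vanish.
\end{theorem}

\paragraph{Polyhedral threefolds.} Theorem \ref{intro: diagonal} and two elementary tests exclude all non-homogeneous Fano threefolds but two. These are the quintic del Pezzo threefold and the Mukai--Umemura threefold \cite{MU}. They compactify $\PGL_2/H$ for the octahedral and the icosahedral group $H$ respectively, and they have the Betti numbers of $\bP^3$.

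\begin{theorem}\label{intro: polyhedral}
In characteristic $p>5$, each of these two threefolds carries a quasi-coherent $\cD$-module $\cM$ with $H^1(\cM)\neq0$.
\end{theorem}

We start from the flat bundle on $\PGL_2/H$ given by an irreducible representation of $H$ of dimension $2$ or $3$. Its monodromy around the boundary fixes a line, and $\cM$ consists of the meromorphic sections whose component along this line has no pole. A Frobenius argument shows that every polar part of that component occurs locally. A count of Steinberg modules shows that some polar parts do not occur globally.

\begin{remark}
\begin{enumerate}[label=(\arabic*)]
\item Testing $\cD$-affinity on local cohomology sheaves goes back to Kashiwara--Lauritzen \cite{KL}. Writing a $\cD$-module as a union of Frobenius pullbacks of a coherent sheaf is Lyubeznik's method of roots \cite{Lyu}. The last step of Theorem \ref{intro: diagonal} is the standard argument with a decomposed diagonal, as in \cite{ES}.
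\item Theorems \ref{intro: diagonal} and \ref{intro: polyhedral} do not depend on the classification of Fano threefolds. What we need from the classification is stated in Input \ref{input}.
\end{enumerate}
\end{remark}

\paragraph{Beyond the Fano case.} We do not settle the conjecture in positive characteristic in general. Our classification leaves out the primes $p\leq5$, higher dimensions, and threefolds that are not Fano. The last restriction would disappear with a positive answer to the following question.

\begin{pb}
Is every smooth projective $\cD$-affine threefold in characteristic $p>5$ Fano?
\end{pb}

\paragraph{Arrangement of this paper.} Section \ref{sec: basics} fixes conventions and gives the two elementary tests. Theorem \ref{intro: diagonal} is proved in \S\ref{sec: diagonal}. In \S\ref{sec: polyhedral} we construct the polyhedral threefolds in characteristic $p>5$ and describe their orbits and lines. Theorem \ref{intro: polyhedral} is proved in \S\ref{sec: module}, and the Main Theorem in \S\ref{sec: proof}. Sections \ref{sec: polyhedral} and \ref{sec: module} are independent of \S\ref{sec: diagonal}.

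\section{$\cD$-modules in characteristic $p$}\label{sec: basics}

\subsection{Differential operators and Frobenius}

\begin{notation}
Throughout, $k$ is algebraically closed of characteristic $p>0$, and varieties are irreducible. We write $F^e:X\to X^{(e)}$ for the $e$-th relative Frobenius. A \textit{$\cD$-module} is a left $\cD_X$-module that is quasi-coherent over $\cO_X$. Pullback and pushforward along \'etale maps of smooth varieties preserve $\cD$-modules, and so do the local cohomology functors $\cH^i_Z$.
\end{notation}

\begin{recoll}\label{rec: tower}
Let $X$ be smooth and set $B_e:=F^e_*\cO_X$. Then
\[
\cD_X=\bigcup_e\cD_e,\qquad \cD_e:=\mathcal{E}nd_{\cO_{X^{(e)}}}(B_e),
\]
see \cite{Haa}. By Morita theory, $F^{e*}$ identifies quasi-coherent sheaves on $X^{(e)}$ with quasi-coherent $\cD_e$-modules. The module $\cD_e$ corresponds to $B_e^\vee$, which equals $F^e_*L_e$ for the line bundle $L_e=\omega_X^{1-p^e}$. More generally, $\cD_e\otimes_{\cO}\cG$ corresponds to $F^e_*(\cG\otimes L_e)$.

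In the same way, $\cD_{e'}\otimes_{\cD_e}-$ corresponds to a twist by a line bundle followed by pushforward along $X^{(e)}\to X^{(e')}$. This functor is exact, so $\cD_X$ is flat over each $\cD_e$.
\end{recoll}

\begin{df}
A smooth variety is \textit{$\cD$-affine} if every $\cD$-module $\cM$ on it is generated over $\cD$ by its global sections and satisfies $H^i(\cM)=0$ for $i>0$.
\end{df}

Given the vanishing, generation is equivalent to asking that $\Gamma(\cM)\neq0$ whenever $\cM\neq0$. Indeed, the quotient of $\cM$ by the submodule generated by $\Gamma(\cM)$ then has no global sections.

\begin{lemma}\label{lem: product}
If $X$ and $Y$ are $\cD$-affine, so is $X\times Y$.
\end{lemma}
\begin{proof}
Let $\cM$ be a $\cD$-module on $X\times Y$ and let $U\subset X$ be affine open. The projection $U\times Y\to Y$ is affine, and it sends $\cM|_{U\times Y}$ to a $\cD_Y$-module. Hence $\cM|_{U\times Y}$ has no higher cohomology, and it has nonzero sections unless it is zero. So $R\mathrm{pr}_{1*}\cM$ is a $\cD_X$-module placed in degree $0$, which is nonzero if $\cM$ is. Now use the $\cD$-affinity of $X$.
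\end{proof}

\subsection{Two tests}

The first test is well known, compare \cite{Lan}.

\begin{lemma}\label{lem: divisor}
Let $X$ be smooth and projective. If a birational morphism from $X$ to a normal projective variety contracts a prime divisor $E$, then $X$ is not $\cD$-affine.
\end{lemma}
\begin{proof}
Regular functions on $X\setminus E$ extend to the normal target, so they are constant. The global sections of the $\cD$-module $\cO_X(*E)$ therefore generate only $\cO_X$.
\end{proof}

\begin{df}
A \textit{$(0,-1)$-curve} in a smooth threefold is a closed curve isomorphic to $\bP^1$ with normal bundle $\cO\oplus\cO(-1)$.
\end{df}

\begin{lemma}\label{lem: curve}
A smooth threefold containing a $(0,-1)$-curve is not $\cD$-affine.
\end{lemma}
\begin{proof}
Let $C$ be the curve, $I$ its ideal and $N$ its normal bundle. The $\cD$-module $\cH^2_C(\cO)$ is the increasing union of the sheaves $\mathcal{E}xt^2(\cO/I^r,\cO)$. The successive quotients are
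\[
(\Sym^rN^\vee)^\vee\otimes\det N\cong\cO(-1)\oplus\cdots\oplus\cO(-r-1),\qquad r\geq0.
\]
None of them has global sections, so all transition maps are injective on $H^1$. The term $r=1$ contributes a nonzero class to $H^1$. Hence $H^1(\cH^2_C(\cO))\neq0$.
\end{proof}

\section{Cohomology of $\cD$-affine varieties}\label{sec: diagonal}

\begin{prop}\label{prop: resolution}
Let $Y$ be smooth, projective and $\cD$-affine, and let $\cG$ be a coherent sheaf on $Y$. For some $e$, the sheaf $F^e_*(\cG\otimes L_e)$ has a finite resolution by direct summands of finite direct sums of copies of $B_e^\vee$.
\end{prop}
\begin{proof}
Call a $\cD$-module \textit{finite} if it has the form $\cD\otimes_{\cD_e}\cM_e$ for some $e$ and some coherent $\cD_e$-module $\cM_e$. By $\cD$-affinity, a finite module is a quotient of some $\cD^{\oplus a}$. This map is defined at a finite level, so its kernel is again finite by flatness. Starting from $K_0:=\cD\otimes_\cO\cG$, we obtain exact sequences of finite modules
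\[
0\to K_{i+1}\to\cD^{\oplus a_i}\to K_i\to0 .
\]

Put $d=\dim Y$. For every $\cD$-module $\cM$ and every $i>0$ we have $\Ext^i_\cD(\cD,\cM)=H^i(\cM)=0$. Since $\cD$ is flat over $\cO$, it follows that
\[
\Ext^1_\cD(K_{2d},\cM)\cong\Ext^{2d+1}_\cD(K_0,\cM)\cong\Ext^{2d+1}_\cO(\cG,\cM)=0 .
\]
Taking $\cM=K_{2d+1}$ shows that $K_{2d}$ is the image of an idempotent endomorphism of $\cD^{\oplus a_{2d}}$.

The resulting finite resolution of $K_0$ is described by finitely many global sections of $\cD$ and of $\cD\otimes_\cO\cG$, subject to finitely many identities. It is therefore induced from an augmented complex of the same shape over some $\cD_e$. The homology modules of that complex are coherent, and by flatness they are killed by $\cD\otimes_{\cD_e}-$. They are then killed at a finite level, so the complex is exact after enlarging $e$. The Morita equivalence of Recollection \ref{rec: tower} turns it into the required resolution.
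\end{proof}

\begin{proof}[Proof of Theorem \ref{intro: diagonal}]
By Lemma \ref{lem: product}, we may apply Proposition \ref{prop: resolution} to $Y=X\times X$ and the structure sheaf of the diagonal. Write $X'=X^{(e)}$. The sheaf being resolved is $\Delta_*\mathcal V$ for a nonzero vector bundle $\mathcal V$ on $X'$. The terms of the resolution are summands of sums of copies of $B_e^\vee\boxtimes B_e^\vee$, where $B_e$ now refers to $X$.

Let $P$ and $P'$ be indecomposable vector bundles on $X'$. The algebra $\End(P\boxtimes P')=\End P\otimes_k\End P'$ is local, since $k$ is algebraically closed. So $P\boxtimes P'$ is indecomposable. By the Krull--Schmidt theorem, every term of the resolution is a direct sum of such box products. Thus
\[
[\Delta_*\mathcal V]=\sum_i\pm[P_i\boxtimes P_i']\quad\text{in }K_0(X'\times X').
\]
By Grothendieck--Riemann--Roch, $\ch(\Delta_*\mathcal V)=\Delta_*\gamma$ for the invertible class $\gamma=\ch(\mathcal V)\,\mathrm{td}(X')^{-1}$. Letting both sides act as correspondences, we find
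\[
\alpha\cup\gamma=\sum_i\pm\Big(\int_{X'}\alpha\cup\ch P_i\Big)\ch P_i'
\]
for all $\alpha\in H^*(X',\mathbb{Q}_\ell)$. Hence the classes $\ch P'_i$ span $H^*(X',\mathbb{Q}_\ell)$. Finally, pullback along $F^e$ is an isomorphism on $\ell$-adic cohomology.
\end{proof}

\section{Polyhedral threefolds}\label{sec: polyhedral}

From now on $p>5$. We use Mukai's Grassmannian models \cite{Muk}. The results of this section are classical over $\mathbb{C}$ \cite{MU,KPS}, and these threefolds are studied in positive characteristic in \cite{IKTT5,IKTT22}. We prove the facts we need.

\subsection{Construction}

\begin{notation}
Let $G=\PGL_2$, with Lie algebra $\fg$, diagonal torus $T\cong\mathbb{G}_m$ and upper triangular subgroup $B$. Fix $m\in\{2,3\}$ and put $n=m+2$. Let $V$ be the $G$-module of binary forms of degree $2m$. It has the basis $e_i=x^{m+i}y^{m-i}$, $|i|\leq m$, where $e_i$ has $T$-weight $i$.

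Since $2m<p$, the $\fg$-module $V$ is irreducible, and every nontrivial unipotent element of $G$ acts on $V$ with a single Jordan block. There is an invariant symmetric form on $V$ with $\langle e_i,e_{-i}\rangle=(-1)^i(m+i)!\,(m-i)!$. Each $\xi\in\fg$ defines an alternating form $\omega_\xi(u,v)=\langle\xi u,v\rangle$.
\end{notation}

\begin{construction}
Let $X_m\subset\Gr(m,V)$ be the scheme of $m$-dimensional subspaces on which all the $\omega_\xi$ vanish. For $i\neq j$, the vectors $e_i$ and $e_j$ are orthogonal for all $\omega_\xi$ exactly when $|i+j|\geq2$. So $X_m$ has four $T$-fixed points, namely
\[
z_0=\mathrm{span}(e_1,\dots,e_m),\qquad z_1=\mathrm{span}(e_0,e_2,\dots,e_m)
\]
and their images under the Weyl group. The only $B$-fixed point is $z_0$. By Borel's fixed point theorem, every nonempty closed $G$-stable subset of $X_m$ contains $z_0$.
\end{construction}

\begin{prop}\label{prop: smooth}
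The scheme $X_m$ is a smooth Fano threefold with $\Pic X_m=\mathbb{Z}\cdot\cO(1)$ and $\omega^{-1}=\cO(4-m)$. Its degree is $5$ for $m=2$ and $22$ for $m=3$. The $T$-weights on the tangent space at $z_0$ are $-1,-2,-3$.
\end{prop}
\begin{proof}
The scheme $X_m$ is the zero locus of a section of a bundle of rank $3\binom m2=m(m+1)-3$. So it has dimension at least $3$ at each point.

Write a tangent vector to the Grassmannian at $z_0$ as $\varphi(e_i)=\sum_{j=0}^ma_{ij}e_{-j}$ for $1\leq i\leq m$. The direction $a_{ij}$ has weight $-i-j$. The vector is tangent to $X_m$ if and only if $\omega_\xi(e_i,\varphi e_j)=\omega_\xi(e_j,\varphi e_i)$ for all $\xi$ and $i<j$. Up to units, these equations are:
\[
\begin{array}{c|c|c}
\xi & m=2 & m=3\\ \hline
y\partial_x & a_{20}=-2a_{11} & 3a_{20}=-5a_{11},\quad a_{30}=5a_{12},\quad a_{31}=-3a_{22}\\
x\partial_x-y\partial_y & a_{21}=-8a_{12} & a_{21}=-5a_{12},\quad a_{31}=45a_{13},\quad a_{32}=-9a_{23}\\
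x\partial_y & a_{22}=0 & a_{22}=-3a_{13},\quad a_{32}=0,\quad a_{33}=0
\end{array}
\]
For $m=3$ they imply $36a_{13}=0$. In both cases the solution space has dimension $3$, with coordinates $a_{10},a_{11},a_{12}$.

Thus $X_m$ is smooth of dimension $3$ at $z_0$, with the stated weights. The singular locus and the connected components are closed and $G$-stable, so $X_m$ is smooth and connected. Adjunction gives $\omega^{-1}=\cO(2m+1-3(m-1))$. The degree is a Chern number on the Grassmannian, and so has the same value as over $\mathbb{C}$. With four $T$-fixed points, the Bia{\l}ynicki-Birula decomposition gives $\Pic X_m\cong\mathbb{Z}$. The degree is cube-free, so $\cO(1)$ is a generator.
\end{proof}

The variety $X_2$ is the \textit{quintic del Pezzo threefold}, and $X_3$ is the \textit{Mukai--Umemura threefold}.

\subsection{Orbits}

\begin{recoll}\label{rec: H}
Let $H\subset G$ be the octahedral group $S_4$ if $m=2$, and the icosahedral group $A_5$ if $m=3$. We place it so that $C:=H\cap T$ is cyclic of order $n$. Then $H$ contains an element $w$ that normalizes $T$ and acts on it by inversion. The group $H$ is maximal among the finite subgroups of $G$ of order prime to $p$.

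Since $p\nmid|H|$, representations of $H$ decompose as they do over $\mathbb{C}$. The adjoint representation $\fg$ is irreducible, with $C$-weights $0,\pm1$. The representation $V$ is the sum of two irreducibles of dimensions $m$ and $m+1$. Let $\rho\subset V$ be the one of dimension $m$. It is self-dual, and its $C$-weights modulo $n$ are
\begin{equation}\label{e: weights}
0,\,2\quad(m=2),\qquad\qquad 0,\,2,\,3\quad(m=3).
\end{equation}
The representation $\wedge^2\rho$ is one-dimensional or isomorphic to $\rho$, so it has no nonzero $H$-map to $\fg^\vee$. Hence $\rho$ defines a point $z\in X_m$.
\end{recoll}

\begin{prop}\label{prop: orbits}
The threefold $X_m$ is the union of three orbits
\[
O_3=Gz\cong G/H,\qquad O_2=Gz_1\cong G/T,\qquad O_1=Gz_0\cong\bP^1 .
\]
\end{prop}
\begin{proof}
The Lie algebra of the stabilizer of $z$ is a proper $H$-stable subspace of $\fg$, hence zero. So the stabilizer is finite and reduced. It contains no element of order $p$: such an element fixes a single point of $\Gr(m,V)$, and that point is fixed by a Borel subgroup. By maximality the stabilizer is $H$, and $O_3$ is open.

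The Lie algebra of the stabilizer of $z_1$ is that of $T$, and $w$ moves $z_1$. So this stabilizer is $T$.

Let $S\subsetneq X_m$ be closed, irreducible and $G$-stable. It contains $O_1$, and equals $O_1$ if $\dim S\leq1$. If $\dim S=2$, then $S$ has at least three $T$-fixed points \cite[\S25.2]{Hum}. It then contains $z_1$ or $wz_1$, so $S=\overline{O_2}$. Applying this to the components of $X_m\setminus O_3$ and of $\overline{O_2}\setminus O_2$ finishes the proof.
\end{proof}

\begin{construction}[An \'etale neighborhood of $O_2$]\label{c: tube}
The limit of $t\cdot z$ as $t\to\infty$ is a $T$-fixed point with the $C$-weights \eqref{e: weights}, so it is $z_1$ or $wz_1$. The subspace $wz_1$ is spanned by the lowest weight vectors in these classes modulo $n$. It can therefore be the limit only if $z=wz_1$, which is false. Hence $z=z(1)$, where
\[
z(s):=\mathrm{span}\big(e_0,\ e_i+s\,c_ie_{i-n}\ (2\leq i\leq m)\big)
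\]
for constants $c_i$ that are not all zero. We have $z(0)=z_1$ and $t\cdot z(s)=z(t^{-n}s)$. Let $T$ act on $\bA^1$ by $s\mapsto t^{-n}s$, and set
\[
E:=G\times^T\bA^1,\qquad \psi:E\to X_m,\quad [g,s]\mapsto g\cdot z(s).
\]
The variety $E$ is affine. Its zero section $E_0$ maps isomorphically to $O_2$. On $E\setminus E_0=G/C$, the map $\psi$ is the projection to $G/H$.

The tangent vector to the curve $z(s)$ at $s=0$ is nonzero of weight $-n$, while the tangent space of $O_2$ at $z_1$ has weights $\pm1$. So $\psi$ is \'etale, with image
\[
W:=O_3\cup O_2=X_m\setminus O_1 .
\]
\end{construction}

\subsection{Curves of low degree}

\begin{lemma}\label{lem: lines on V5}
\begin{enumerate}[label=(\arabic*)]
\item Through each point of $O_3\subset X_2$ pass three lines with trivial normal bundles and linearly independent tangent directions.
\item Any two irreducible curves of degree $5$ in $X_2\setminus O_3$ are conjugate under $G$.
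\end{enumerate}
\end{lemma}
\begin{proof}
(1) The closure of $T\cdot z$ is the line $\{\mathrm{span}(e_0,ae_2+be_{-2})\}$. Its $H$-translates are tangent at $z$ to the three axes of the octahedron in $T_zX_2=\fg$, and these axes span $\fg$. Global vector fields generate the normal bundle of such a line at $z$. This bundle has degree $0$, so it is trivial.

(2) The Pl\"ucker embedding places $X_2$ in the projectivization of $\ker(\wedge^2V\to\fg^\vee)$. This kernel has the character of the space of binary sextics, which is irreducible for $p>5$, so the two are isomorphic. Comparing weights, $z_0=[x^6]$ and $z_1=[x^5y]$. Hence $X_2\setminus O_3$ is the image of
\[
\bP^1\times\bP^1\to\bP^6,\qquad(u,v)\mapsto u^5v ,
\]
and this map is an isomorphism over $O_2$.

The curve $O_1$ has degree $6$. So an irreducible curve of degree $5$ lifts birationally to $\bP^1\times\bP^1$. If $u$ and $v$ have degrees $d$ and $d'$ on the lift, then $5d+d'=5$. The case $d=0$ would force $d'=1$. Thus $d'=0$, and the curve is $\{u^5v_0\}$ for a fixed linear form $v_0$.
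\end{proof}

\begin{lemma}\label{lem: lines on MU}
The threefold $X_3$ contains no $(0,-1)$-curve.
\end{lemma}
\begin{proof}
Such a curve $L$ has anticanonical degree $1$, so it is a line. The Hilbert scheme is smooth of dimension $1$ at $L$. Hence the stabilizer of $L$ has dimension at least $2$, and we may assume that it contains $B$. Then $L$ joins $z_0$ to another $T$-fixed point. The two subspaces meet in codimension one, so this point is $z_1$.

The line has tangent weights $-1$ at $z_0$ and $1$ at $z_1$. Its normal bundle therefore has weights $-2,-3$ at $z_0$ and $-1,-5$ at $z_1$. But the subbundle $\cO\subset\cO\oplus\cO(-1)$ is $T$-stable and has the same weight at both points. This is a contradiction.
\end{proof}

\section{A $\cD$-module with nonzero cohomology}\label{sec: module}

In this section $X=X_m$, and $j:W\hookrightarrow X$ is the inclusion.

\begin{construction}\label{c: theta}
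Consider the sheaf on $O_3=G/H$ of functions $f$ from $G$ to $\rho$ satisfying $f(gh)=h^{-1}f(g)$ for $h\in H$. It is a $\cD$-module, because $G\to G/H$ is \'etale. Let $\cN$ be its pushforward to $X$.

By \eqref{e: weights}, there is a $C$-invariant linear form $\varepsilon\neq0$ on $\rho$, unique up to a scalar. For $f$ as above, $\varepsilon\circ f$ is a function on $G/C=E\setminus E_0$. Taking its polar part defines a $\cD$-linear surjection
\begin{equation}\label{e: polar}
\psi^*\cN\to\cO_E(*E_0)/\cO_E .
\end{equation}
Let $\cQ:=\psi_*(\cO_E(*E_0)/\cO_E)$, a $\cD$-module on $X$. The adjoint of \eqref{e: polar} is a $G$-equivariant map of $\cD$-modules
\[
\theta:\cN\to\cQ,\qquad\text{and we set}\quad\cM:=\ker\theta .
\]
The map $\psi$ is \'etale and identifies $\psi^{-1}(O_2)=E_0$ with $O_2$. So $\psi^*\theta$ is the map \eqref{e: polar}, and $\theta$ is surjective over $W$. Note also that $\cN=j_*j^*\cN$ and $\cQ=j_*j^*\cQ$.
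\end{construction}

\subsection{Local surjectivity}

Let $\pi:Y\to X$ be the normalization of $X$ in the function field of $G$. The commuting actions of $G$ and $H$ extend to $Y$.

\begin{lemma}\label{lem: ramified}
Every point of $\pi^{-1}(O_1)$ is fixed by $H$.
\end{lemma}
\begin{proof}
It suffices to show that $\pi^{-1}(z_0)$ is one point. Let $\mathrm{Spec}\,R$ be the intersection of $X$ with the standard affine chart of the Grassmannian centered at $z_0$. All tangent weights of that chart have the same sign. So $T$ gives $R$ a non-negative grading with $R_0=k$, and $z_0$ is defined by $R_{>0}$.

The preimage in $Y$ is the spectrum of a graded domain $S$ that is finite over $R$. Its grading is bounded below, hence non-negative. The ring $S_0$ is a domain finite over $k$, hence equal to $k$. Elements of positive degree are nilpotent in the finite-dimensional algebra $S/R_{>0}S$, which is therefore local.
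\end{proof}

\begin{prop}\label{prop: local}
The map $\theta$ is a surjection of sheaves on $X$.
\end{prop}
\begin{proof}
Apply $j_*$ to $0\to j^*\cM\to j^*\cN\to j^*\cQ\to0$. We see that it suffices to prove $R^1j_*j^*\cM=0$.

\textit{Step 1: a tower of vector bundles.} Let $\cE:=(\pi_*\cO_Y\otimes\rho^\vee)^H$. It is a summand of a reflexive sheaf, so it is locally free outside a finite $G$-stable set. Since $G$ has no fixed point on $X$, the sheaf $\cE$ is locally free.

Choose a power $q\equiv1\pmod n$ of $p$ such that $\rho$ is defined over $\mathbb{F}_q$. Choose an $\mathbb{F}_q$-rational basis $\eta_1,\dots,\eta_m$ of $\rho^\vee$ consisting of $C$-eigenvectors, with $\eta_1$ proportional to $\varepsilon$. Let $\mathsf F$ be the absolute $q$-power Frobenius of $X$. Raising coordinates to the $q$-th power gives a map
\[
\Phi:\mathsf F^*\cE\to\cE,
\]
which is an isomorphism over $O_3$. The sheaves $\cE^\vee$ and $\cN$ agree over $O_3$. Dualizing $\Phi$, we obtain a chain
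\[
\cM_0\subset\cM_1\subset\cdots\subset\cN,\qquad\cM_e\cong\mathsf F^{e*}\cE^\vee,
\]
in which the inclusion $\cM_e\subset\cM_{e+1}$ is $\mathsf F^{e*}\Phi^\vee$.

\textit{Step 2: over $W$, the union of the $\cM_e$ is $\cM$.} We check this on $E$, after trivializing $G\to G/T$ locally. The pullback of the $H$-cover $G\to G/H$ to $G/C$ is induced from the $C$-cover $G\to G/C$. The latter is the Kummer cover $\sigma^n=s$. Hence $\psi^*\cE$ has a basis $\sigma^{a_i}\eta_i$, where $a_1=0$ and $0<a_i<n$ for $i>1$.

A section $f$ of $\psi^*\cN$ thus lies in $\psi^*\cM_e$ exactly when all the functions $\sigma^{a_iq^e}(\eta_i\circ f)$ are regular along $E_0$. For $i>1$ this holds once $e$ is large. For $i=1$ it says that $f$ lies in the kernel of \eqref{e: polar}.

\textit{Step 3: the tower kills local cohomology.} By Step 2,
\begin{equation}\label{e: colimit}
R^1j_*j^*\cM=\varinjlim_e\cH^2_{O_1}(\cM_e)=\varinjlim_e\ \cM_e\otimes\cH^2_{O_1}(\cO_X).
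\end{equation}
Let $I$ be the ideal of $O_1$. The representation $\rho^\vee$ has no invariants, so by Lemma \ref{lem: ramified} the coordinates of a local section of $\cE$ vanish on $\pi^{-1}(O_1)$. Replace $q$ by a large power of itself, which replaces the tower by a cofinal one. Then the $q$-th powers of these coordinates lie in $I\cO_Y$. Averaging over $H$ shows that the image of $\Phi$ lies in $I\cE$.

In local bases, the matrix of $\cM_e\to\cM_{e+1}$ therefore has entries in $I^{q^e}$. Take a local section of one term of \eqref{e: colimit}. It is annihilated by some power $I^r$, and so are its images in all later terms. As soon as $q^e\geq r$, the next transition map sends it to zero. So the colimit vanishes.
\end{proof}

\subsection{Global sections}

Let $k[G]_i$ be the space of functions on $G$ of weight $i$ under right translation by $T$. We have $k[G/C]=\bigoplus_{a\in\mathbb{Z}}k[G]_{na}$ and $k[E]=\bigoplus_{a\leq0}k[G]_{na}$. Since $E$ is affine, the map induced by $\theta$ on global sections is
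\begin{equation}\label{e: global}
\Gamma(\theta):(k[G]\otimes\rho)^H\to\bigoplus_{a>0}k[G]_{na},
\end{equation}
and it sends $f$ to the part of $\varepsilon\circ f$ of positive weight. It is a map of rational $G$-modules for left translation.

\begin{recoll}\label{rec: blocks}
For $l\geq0$, let $L_l$ be the simple $G$-module with highest $T$-weight $l$. Its highest weight for $\SL_2$ is $2l$. The $p$-adic valuation of $2l+1$ is constant on each block of $G$ \cite[II.7.2]{Jan}. Hence every rational $G$-module $A$ has a functorial direct summand $A^\circ$, the largest submodule all of whose composition factors $L_l$ satisfy $p^2\mid2l+1$. The functor $A\mapsto A^\circ$ is exact.

For $q=p^e$, the Steinberg module $\mathrm{St}_q=L_{(q-1)/2}$ is the space of binary forms of degree $q-1$. It satisfies $\mathrm{St}_q^\circ=\mathrm{St}_q$ if $e\geq2$.
\end{recoll}

\begin{lemma}\label{lem: injective}
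The map $\Gamma(\theta)^\circ$ is injective.
\end{lemma}
\begin{proof}
Otherwise its kernel contains a $B$-eigenvector $f\neq0$ of some weight $l\geq0$ with $p^2\mid2l+1$. In particular $l>n$. Under right translation, the $B$-eigenfunctions of weight $l$ on $G$ form the module $k[x,y]_{2l}$ of binary forms of degree $2l$. So $\eta\mapsto\eta\circ f$ is a nonzero $H$-equivariant map
\[
\varphi:\rho^\vee\to k[x,y]_{2l}.
\]
It is injective because $\rho$ is irreducible.

Since $\Gamma(\theta)f=0$, the form $\varphi(\varepsilon)$ has no monomial of positive weight. The element $w\in H$ preserves the line $k\varepsilon$ and reverses weights, so there is no monomial of negative weight either. After scaling,
\[
\varphi(\varepsilon)=(xy)^l .
\]

Choose $h\in H$ that does not normalize $T$, and write $Q:=h\cdot(xy)=\alpha x^2+\beta xy+\gamma y^2$. The roots of $Q$ are the fixed points of $hCh^{-1}$ on $\bP^1$. The stabilizer in $H$ of a point of $\bP^1$ has order prime to $p$, so it lies in a torus. If $Q$ shared a root with $xy$, we would get $hCh^{-1}\subset T$, contrary to the choice of $h$. Hence $\alpha\gamma\neq0$.

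The form $Q^l=\sum_iu_ix^{2l-i}y^i$ lies in the image of $\varphi$, and so do its $C$-isotypic components. By \eqref{e: weights}, its component of weight $1$ modulo $n$ is zero, and its component of weight $0$ modulo $n$ is a multiple of $(xy)^l$. The monomial $x^{2l-i}y^i$ has weight $l-i$. Choose $0\leq r\leq n-1$ with $l-r\equiv1\pmod n$. Since $l>n$, we obtain
\[
u_r=u_{r+1}=0 .
\]

Set $x=1$ and compare coefficients of $y^i$ in $Q\cdot(Q^l)'=lQ'\cdot Q^l$. Using $2l=-1$ in $k$, we get
\[
\alpha(i+1)\,u_{i+1}+\beta(i-l)\,u_i+\gamma\,i\,u_{i-1}=0 .
\]
For $1\leq i\leq r\leq4$ the coefficient $\gamma i$ is nonzero. Descending induction gives $u_0=0$, whereas $u_0=\alpha^l\neq0$.
\end{proof}

\begin{prop}\label{prop: global}
The map $\Gamma(\theta)$ is not surjective.
\end{prop}
\begin{proof}
Suppose it is. Then $\Gamma(\theta)^\circ$ is an isomorphism by Lemma \ref{lem: injective}. For $q=p^e$ with $e\geq2$, the functor $\Hom_G(\mathrm{St}_q,-)$ therefore takes the same value on both sides of \eqref{e: global}. We compute these values by Frobenius reciprocity.

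On the left we get $\Hom_H(\mathrm{St}_q,\rho)$. The Brauer character of $\mathrm{St}_q$ at a nontrivial element of $H$ is a sum of $q$ consecutive powers of a nontrivial root of unity, so it is bounded as $q$ grows. Hence
\[
\dim\Hom_G(\mathrm{St}_q,\Gamma(\cN))=\frac{m}{|H|}\,q+O(1).
\]
On the right we count the weights of $\mathrm{St}_q$ that are positive multiples of $n$:
\[
\dim\Hom_G(\mathrm{St}_q,\Gamma(\cQ))=\Big\lfloor\frac{q-1}{2n}\Big\rfloor .
\]
The leading coefficients are $\frac1{12}$ and $\frac18$ for $m=2$, and $\frac1{20}$ and $\frac1{10}$ for $m=3$. This is a contradiction for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro: polyhedral}]
By Proposition \ref{prop: local}, the sequence of $\cD$-modules $0\to\cM\to\cN\to\cQ\to0$ is exact. So the cokernel of $\Gamma(\theta)$ embeds in $H^1(X,\cM)$, and it is nonzero by Proposition \ref{prop: global}.
\end{proof}

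\section{Fano threefolds}\label{sec: proof}

\subsection{Input from the classification}

Smooth Fano threefolds in positive characteristic are classified in \cite{Meg,Tan,AT}, and they lift to the Witt vectors \cite{KT}. In particular, their Betti numbers are those in the complex tables \cite{IP}. We use the following statements.

\begin{inputdata}\label{input}
Let $X$ be a smooth Fano threefold over $k$.
\begin{enumerate}[label=(\arabic*)]
\item Suppose that $X$ has Picard rank at least $2$ and no divisorial extremal contraction. Then $X$ is $\bP^1\times\bP^2$, $(\bP^1)^3$ or $\SL_3/B$, or it lies in one of the Mori--Mukai families 2-2, 2-6, 2-18, 2-24, 3-1. Each member of these five families is a conic bundle with a singular fibre over a smooth surface \cite{AT,Tan}.
\item Suppose that $X$ has Picard rank $1$ and $b_3(X)=0$. Then $X$ is $\bP^3$, a smooth quadric, a quintic del Pezzo threefold, or \textit{of type $V_{22}$}, meaning that $\Pic X=\mathbb{Z}K_X$ and $(-K_X)^3=22$ \cite{Meg,KT,IP}. The quintic del Pezzo threefold is unique up to isomorphism \cite{IKTT5}, so it is $X_2$.
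\item Suppose that $X$ is of type $V_{22}$. Then $X$ contains a line. The blow-up of this line is related by a flop to $\Bl_ZX_2$, where $Z$ is a smooth rational curve of degree $5$ lying in a hyperplane section $\Pi$ of $X_2$. The complement in $\Bl_ZX_2$ of the strict transform of $\Pi$ is isomorphic to an open subset of $X$, and the pair $(X_2,Z)$ determines $X$. This is Iskovskikh's double projection \cite[\S4.3]{IP}; see \cite{IKTT22} for positive characteristic.
\end{enumerate}
\end{inputdata}

Over $\mathbb{C}$, the next statement is due to Prokhorov \cite{Pro}; see also \cite{KPS}.

\begin{prop}\label{prop: V22}
A Fano threefold of type $V_{22}$ without $(0,-1)$-curves is isomorphic to $X_3$.
\end{prop}
\begin{proof}
Let $X$ be such a threefold, and take $Z\subset\Pi\subset X_2$ as in Input \ref{input}(3). We claim that $Z$ misses the open orbit $O_3\subset X_2$.

Suppose that it meets $O_3$. The surface $\Pi$ is integral, since $\cO(1)$ generates $\Pic X_2$. A general hyperplane section of $\Pi$ is an integral curve of arithmetic genus $1$ through five distinct points of $Z$. It has at most one singular point, so $\Pi$ is smooth at a general point $y\in Z\cap O_3$.

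By Lemma \ref{lem: lines on V5}(1), some line $L$ through $y$ with trivial normal bundle is transverse to $\Pi$ at $y$. It meets $\Pi$ nowhere else. So its strict transform in $\Bl_ZX_2$ misses that of $\Pi$, and it defines a curve in $X$. The normal bundle of this curve is a subsheaf of colength one in $\cO^{\oplus2}$, hence is $\cO\oplus\cO(-1)$. This contradiction proves the claim.

By Lemma \ref{lem: lines on V5}(2), the pair $(X_2,Z)$ is now unique up to isomorphism, and hence so is $X$. The threefold $X_3$ satisfies the same hypotheses, by Proposition \ref{prop: smooth} and Lemma \ref{lem: lines on MU}. Thus $X\cong X_3$.
\end{proof}

\begin{lemma}\label{lem: conic}
Let $f:X\to S$ be a conic bundle from a smooth threefold to a smooth surface. If $f$ has a singular fibre, then $X$ contains a $(0,-1)$-curve.
\end{lemma}
\begin{proof}
The discriminant is locally defined by one equation, so it contains a curve. Suppose that all fibres over this curve are double lines. Near a general point of the curve, with local equation $u=0$, we can complete the square and write $X$ as $x_0^2+u\,q(x_1,x_2)=0$. This is singular where $u=x_0=q=0$, a contradiction.

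So some fibre is a union of two distinct lines. Let $L$ be one of them and $N$ its normal bundle. Since $-K_X\cdot L=1$, the bundle $N^\vee$ has degree $1$. The map $\cO_L^{\oplus2}=f^*\Omega_S|_L\to N^\vee$ is an isomorphism away from the node of the fibre. Hence $N^\vee\cong\cO\oplus\cO(1)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Projective spaces and $\SL_3/B$ are $\cD$-affine by \cite{Haa}, and $Q^3$ is by \cite{AK,Lan08}. The two products are $\cD$-affine by Lemma \ref{lem: product}.

Conversely, let $X$ be a $\cD$-affine smooth Fano threefold. By Lemmas \ref{lem: divisor} and \ref{lem: curve}, it has no divisorial contraction and no $(0,-1)$-curve.

Suppose that its Picard rank is at least $2$. Lemma \ref{lem: conic} excludes the five families in Input \ref{input}(1). So $X$ is $\bP^1\times\bP^2$, $(\bP^1)^3$ or $\SL_3/B$.

Suppose that its Picard rank is $1$. Theorem \ref{intro: diagonal} gives $b_3(X)=0$. By Input \ref{input}(2) and Proposition \ref{prop: V22}, the threefold $X$ is $\bP^3$, $Q^3$, $X_2$ or $X_3$. Theorem \ref{intro: polyhedral} excludes the last two.
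\end{proof}

\end{document}
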